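# Sharp limits on hypomagnetic field effects in the radical pair mechanism

Claude

*Autonomous unpublished manuscript*

## Abstract

Shielding the geomagnetic field alters many biological processes, and radical pair reactions are a candidate explanation. To test this idea one needs to know how large an effect the mechanism can produce. The usual benchmark is the 40% change in the singlet yield of a pair containing one proton. Here we optimize the effect exactly over all pairs with isotropic hyperfine couplings, allowing any number of nuclei of any spin on both radicals. We assume equal singlet and triplet reaction rates, and hyperfine structure that is resolved on the scale of the field and the rates. The supremum is 4/9 for the singlet yield and 5/6 for the triplet yield. The first value is approached when both radicals carry nuclei and their hyperfine splittings coincide. We also obtain the exact dependence on spin relaxation, an explicit error bound for finite couplings, and a sharp limit on how far the zero-field yield can exceed the high-field yield.

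**Keywords:** *hypomagnetic field effects, low field effects, radical pair mechanism, central spin model, spin chemistry*

## 1 Introduction

Biological responses to near-zero magnetic fields have been reported in plants, animals and cell cultures [1–3]. The magnetic energies involved lie far below $k_BT$, so an equilibrium explanation is unlikely. Radical pairs avoid this difficulty. They are created out of equilibrium in a definite spin state, and a weak field can change how they divide between singlet and triplet products [4].

The theory of this low field effect goes back to Brocklehurst [5] and to Timmel et al. [6], who calculated limiting effects for a variety of particular pairs. With one proton, a weak field lowers the singlet yield from 5/8 to 3/8, a change of 40%. Lewis et al. [7] identified the transitions responsible, and Aiello et al. [8] recently gave a detailed analytical treatment of the one-proton model. Zadeh-Haghighi, Rishabh and Simon [1] studied one- and two-nucleus models numerically. They found singlet-yield effects up to about 40% and showed that shielding can matter more than applying a strong field.

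These works treat chosen spin systems. Other limits in the literature concern directional sensitivity [9], the precision of field estimation [10], or 50/60 Hz fields [11]. For the related central spin model, conservation laws give lower bounds on the persistent electron polarization [12]. To our knowledge, the maximum of the hypomagnetic field effect over all hyperfine structures has not been determined.

Here we determine it for the model of Ref. [1], in the strong-coupling regime where the 40% benchmark is reached. The table lists the results without relaxation. No priority is claimed for the spectra of the individual small radicals that we use as building blocks.

| Quantity | One proton | Supremum over all pairs |
|---|---|---|
| Relative effect, singlet yield of a singlet-born pair | 2/5 | **4/9** |
| Relative effect, triplet yield of a singlet-born pair, or the reverse | 2/3 | **5/6** |
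| Relative effect, triplet yield of a triplet-born pair | 2/21 | **5/48** |
| Zero-field minus high-field singlet yield | 1/8 | **1/6** |

## 2 Results

### 2.1 Spin dynamics

We set $\hbar=1$ and write $\omega=\gamma_eB\ge0$. Each of the radicals $A$ and $B$ has a Hamiltonian

$$H=H^0+\omega S_z,\qquad H^0=\sum_i a_i\,\mathbf S\cdot\mathbf I_i ,\tag{1}$$

with arbitrary nuclear spins $I_i\ge\frac12$ and real couplings $a_i\neq0$. A radical with no nuclei is called *bare*, and we assume that $A$ is not bare. The nuclei start unpolarized. Exchange and dipolar couplings are omitted.

Let $k>0$ be the common reaction rate and $r\ge0$ the relaxation rate, and put

$$\lambda=k+r,\qquad \kappa=k/\lambda,\qquad u(x)=\frac{\lambda^2}{\lambda^2+x^2}.$$

The singlet yield of a singlet-born pair is [1, 6, 11]

$$\Phi(\omega)=\frac{1-\kappa}{4}+\frac{\kappa}{M}\sum_{m,n}|\langle m|P^S|n\rangle|^2\,u(\omega_m-\omega_n).\tag{2}$$

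Here $P^S$ is the singlet projector, $M$ is the number of nuclear states, and $|m\rangle$ and $\omega_m$ are the eigenstates and energies of the pair. With the initial state in parentheses, the four yields are

$$\Phi^{S(S)}=\Phi,\qquad \Phi^{T(S)}=1-\Phi,\qquad \Phi^{S(T)}=\frac{1-\Phi}{3},\qquad \Phi^{T(T)}=\frac{2+\Phi}{3}.$$

As usual [13], Eq. (2) can be expressed through the separate radicals. On one radical, of dimension $d$, we use the inner product $\langle X,Y\rangle=\mathrm{Tr}(X^\dagger Y)/d$ and its norm $\|\cdot\|$. The operators $\sigma_0=\sigma_z=2S_z$ and $\sigma_{\pm1}=(\sigma_x\pm i\sigma_y)/\sqrt2$ have unit norm. Let $\mu_q$ be the probability distribution of lines that places the weight $|\langle m|\sigma_q|m'\rangle|^2/d$ at the frequency $\nu=E_m-E_{m'}$, for each two eigenstates of $H$.

We have $P^S=\frac14\big(1-\sum_q\sigma_{Aq}\sigma_{Bq}^\dagger\big)$. Different values of $q$ do not interfere, because each radical conserves the $z$ component of $\mathbf F=\mathbf S+\sum_i\mathbf I_i$. Therefore

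$$4\Phi(\omega)=1+\kappa\sum_{q=-1}^{1}\iint u(\nu-\nu')\,d\mu_{Aq}(\nu)\,d\mu_{Bq}(\nu').\tag{3}$$

Every term in this expression is nonnegative.

### 2.2 The zero-field spectrum of a radical

At zero field, rotational symmetry makes the three distributions $\mu_q$ equal to one even distribution $\mu$. Let $w_\nu$ be its weight at $\nu$, and define

$$z=w_0,\qquad c=\sum_{\nu\ne0}w_\nu^2 .$$

If $P_E$ are the eigenprojectors of $H^0$, then $z=\|\bar\sigma\|^2$, where $\bar\sigma=\sum_EP_E\sigma_zP_E$ is the static part of $\sigma_z$.

Let $\eta$ be the average of $(2I+1)^{-2}$ over all nuclear states, where $I$ is the total nuclear spin. It does not depend on the couplings. A bare radical has $z=\eta=1$ and $c=0$.

We first show that no couplings, whatever degeneracies they produce, preserve more polarization than equal couplings do. The equal-coupling model is exactly solvable [5, 14].

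**Lemma 1.** *Every radical satisfies $z\le\frac13+\frac23\eta$. If it is not bare, then $\eta\le\frac13$, and hence $z\le\frac59$.*

*Proof.* Put $K=\sum_iI_{iz}/a_i$. Since $\mathbf S\cdot\mathbf I_i$ commutes with $S_z+I_{iz}$,

$$[H^0,K]=\sum_i[\mathbf S\cdot\mathbf I_i,I_{iz}]=-\sum_i[\mathbf S\cdot\mathbf I_i,S_z]=-\tfrac14[\mathbf F^2,\sigma_z].\tag{4}$$

This identity is a consequence of Gaudin's commuting charges [15], though only the direct calculation is needed.

Multiply Eq. (4) on both sides by $P_E$, which commutes with $\mathbf F^2$. The left side vanishes, so $\bar\sigma$ commutes with $\mathbf F^2$. Let $\Pi\sigma_z$ be the part of $\sigma_z$ that is diagonal in $F$. Then $z=\langle\bar\sigma,\Pi\sigma_z\rangle$, and so $z\le\|\Pi\sigma_z\|^2$.

Split the nuclear space into multiplets of dimension $n=2I+1$. Together with the electron, each gives $F=I\pm\frac12$, and on these states the projection theorem gives $\Pi\sigma_z=\pm2F_z/n$. The mean square over the $2n$ states is

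$$z_n=\frac1{2n}\cdot\frac4{n^2}\sum_\pm\frac{n(n\pm1)(n\pm2)}{12}=\frac13+\frac{2}{3n^2}.\tag{5}$$

Averaging over the nuclear states gives $\|\Pi\sigma_z\|^2=\frac13+\frac23\eta$.

If $I$ is half-integral, then $\eta\le\frac14$. Otherwise, let $p$ be the fraction of nuclear states with $I=0$. Such a state arises only by coupling the last nucleus, of multiplicity $n'\ge2$, to an equal spin formed by the others. It is then one state in a block of $n'^2$ states, so $p\le\frac14$. Thus $\eta\le p+(1-p)/9\le\frac13$. ∎

The oscillating part of the spectrum is constrained by the positivity of probabilities.

**Lemma 2.** *Every radical that is not bare satisfies $6z^2+15c\le4$ and $z^2+2c\le\frac59$.*

*Proof.* Let $L(t)=\sum_\nu w_\nu\cos\nu t$. With a bare partner, the coherent singlet probability at zero field is $(1+3L(t))/4$. Hence $L(t)\ge-\frac13$.

The weights at positive frequencies sum to $s=(1-z)/2$. Let $w$ be the largest of them, located at $\nu$. From $-\frac13\le L(\pi/\nu)\le1-4w$ we obtain $w\le\frac13$. The time average of $(L+\frac13)(1-\cos\nu t)^2$ is also nonnegative, which gives

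$$\tfrac32\left(z+\tfrac13\right)-2w+\tfrac12w_{2\nu}\ge0 .$$

Since $w_{2\nu}\le s-w$, this implies $w\le\frac3{10}+\frac z2$. Altogether,

$$w\le b(z):=\min\left\{\tfrac3{10}+\tfrac z2,\ \tfrac13,\ \tfrac{1-z}2\right\},\qquad \tfrac s2\le b\le s .$$

If $w\ge s/2$, then $c\le2w^2+2(s-w)^2$. If $w<s/2$, then $c\le2ws\le s^2$. In both cases

$$c\le c_*(z):=2b^2+2(s-b)^2 .$$

By Lemma 1, $0\le z\le\frac59$. The function $b$ is linear between the four points tabulated below, so $c_*$ is convex between them. It is therefore enough to check these points.

| $z$ | 0 | 1/15 | 1/3 | 5/9 |
|---|---|---|---|---|
| $c_*$ | 13/50 | 58/225 | 2/9 | 8/81 |
| $6z^2+15c_*$ | 39/10 | 292/75 | 4 | 10/3 |
| $z^2+2c_*$ | 13/25 | 13/25 | 5/9 | 41/81 |

Both inequalities hold at all four. ∎

For a pair, define $\zeta=z_Az_B$ and $\chi=\sqrt{c_Ac_B}$. Then

$$6\zeta+15\chi\le4,\qquad \zeta+2\chi\le\tfrac59 .\tag{6}$$

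If both radicals carry nuclei, this follows from Lemma 2 and the inequality $xy\le(x^2+y^2)/2$. If $B$ is bare, then $\chi=0$ and $\zeta\le\frac59$ by Lemma 1. Every pair therefore lies in the quadrilateral with corners

$$(\zeta,\chi)=(0,0),\quad\left(0,\tfrac4{15}\right),\quad\left(\tfrac19,\tfrac29\right),\quad\left(\tfrac59,0\right).$$

### 2.3 Hypomagnetic field effect

For a shielded field $\omega_0$ and an ambient field $\omega\ge\omega_0$, we use the measure of Ref. [1]:

$$\Delta\Theta^{i(j)}=\left|\frac{\Phi^{i(j)}(\omega_0)-\Phi^{i(j)}(\omega)}{\Phi^{i(j)}(\omega_0)}\right| .$$

By the *strong-coupling limit* we mean replacing every $a_i$ by $\Lambda a_i$ and letting $\Lambda\to\infty$ at fixed fields and rates.

**Theorem 1.** *In the strong-coupling limit, every radical pair satisfies*

$$\Delta\Theta^{S(S)}\le D:=\max\left\{\frac{8k}{18k+9r},\ \frac{10k}{24k+9r}\right\}\le\frac49,\tag{7}$$

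$$\Delta\Theta^{T(S)}=\Delta\Theta^{S(T)}\le\frac{10k}{12k+27r},\qquad \Delta\Theta^{T(T)}\le\frac{10k}{96k+81r}.\tag{8}$$

*For every $k$ and $r$, each of the three rate-dependent bounds is the exact supremum over pairs and fields.*

*Proof of the bounds.* We apply degenerate perturbation theory [16] to each radical. As $\Lambda\to\infty$, its eigenvectors converge to a common eigenbasis of $H^0$ and $\bar\sigma$. Its energies are $\Lambda E_m+\frac\omega2\bar\sigma_{mm}+O(1/\Lambda)$.

A term of Eq. (3) survives the limit only if its two lines have the same zero-field frequency. Their separation then tends to $\beta\omega$ for some constant $\beta$. Hence

$$4\Phi(\omega)=1+\kappa\sum_jW_j\,u(\beta_j\omega),\qquad W_j\ge0,\tag{9}$$

which is nonincreasing in $\omega$. By the Cauchy–Schwarz inequality,

$$\sum_jW_j=3\sum_\nu w_{A\nu}w_{B\nu}\le3(\zeta+\chi).$$

The terms with $q=0$ and $m=m'$ in both radicals have $\beta=0$ and total weight $\zeta$. It follows that

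$$1+\kappa\zeta\le4\Phi(\omega)\le4\Phi(\omega_0)\le1+3\kappa(\zeta+\chi).\tag{10}$$

Thus $\Delta\Theta^{S(S)}$, $\Delta\Theta^{T(S)}$ and $\Delta\Theta^{T(T)}$ are at most $\kappa(2\zeta+3\chi)$ divided, respectively, by

$$1+3\kappa(\zeta+\chi),\qquad 3-3\kappa(\zeta+\chi),\qquad 9+3\kappa(\zeta+\chi).$$

A ratio of affine functions with a positive denominator takes its maximum over a polygon at a corner. The origin gives zero, and the other corners give the following values.

| $(\zeta,\chi)$ | $S(S)$ | $T(S)$ | $T(T)$ |
|---|---|---|---|
| $(0,4/15)$ | $8\kappa/(10+8\kappa)$ | $8\kappa/(30-8\kappa)$ | $8\kappa/(90+8\kappa)$ |
| $(1/9,2/9)$ | $8\kappa/(9+9\kappa)$ | $8\kappa/(27-9\kappa)$ | $8\kappa/(81+9\kappa)$ |
| $(5/9,0)$ | $10\kappa/(9+15\kappa)$ | $10\kappa/(27-15\kappa)$ | $10\kappa/(81+15\kappa)$ |

For $\kappa\le1$ the first row never exceeds the second. In the last two columns the third row is the largest. Substituting $\kappa=k/(k+r)$ gives Eqs. (7) and (8). ∎

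To prove sharpness, take $\omega_0=0$ and $\omega/\lambda\to\infty$. We give two families for which both outer inequalities in Eq. (10) become equalities, and which approach the last two corners.

**Matched radicals.** Give $A$ one nucleus of multiplicity $n\ge2$ and $B$ one of multiplicity $n+1$. Choose

$$n\,a_A=(n+1)\,a_B .$$

Both radicals then have the zero-field splitting $na_A/2$. By Eq. (5),

$$\zeta=z_nz_{n+1},\qquad\chi=\tfrac12(1-z_n)(1-z_{n+1}).$$

The upper bound in Eq. (10) is attained at $\omega_0=0$, because the oscillating lines coincide.

In radical $A$, the level $|F=I\pm\frac12,m\rangle$ shifts by $\pm m\omega/n$. Two kinds of line must be compared with those of $B$.

- A line within one multiplet shifts by $\pm q\omega/n$. For $q\neq0$ this differs from the shifts $\pm q\omega/(n+1)$ in $B$.
- A line between the two multiplets shifts by $j\omega/n$, where $j=\pm(2m+q)$. One of its states has $F=(n-2)/2$, so $|j|\le n-1$. Also $j\equiv n+q\pmod 2$. The corresponding shifts in $B$ are $j'\omega/(n+1)$ with $j'\equiv n+1+q\pmod2$. Since $n$ and $n+1$ are coprime, equal shifts would require $j=j'=0$, which the parities exclude.

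Thus the weight with $\beta=0$ is exactly $\zeta$, and $4\Phi(\omega)\to1+\kappa\zeta$. As $n\to\infty$, we have $(\zeta,\chi)\to(\frac19,\frac29)$.

Small spins already exceed the benchmark. For $r=0$, a proton on one radical and a $^{14}$N nucleus on the other, with $a_{\rm H}=\frac32a_{\rm N}$, give $46/111\approx41.4\%$. Spins 1 and 3/2 give $62/145\approx42.8\%$. The suppression by a nucleus on the second radical, noted for protons in Ref. [1], therefore does not extend to unequal spins.

**Two nearly equivalent protons.** Let $B$ be bare, and give $A$ two protons with couplings $a\pm\epsilon$, where $0<\epsilon<a$. In each zero-field multiplet, $\bar\sigma=2gF_z$ for some number $g$. The quartet has energy $a/2$ and $g=\frac13$.

The two doublets with $I=0$ and $I=1$ have $g=1$ and $g=-\frac13$. They are mixed by

$$\begin{pmatrix}0&\sqrt3\,\epsilon/2\\ \sqrt3\,\epsilon/2&-a\end{pmatrix}.$$

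The resulting doublets have $g_\pm=\frac13\pm\frac23\cos\theta$, where $\cos\theta=a/\sqrt{a^2+3\epsilon^2}$. The three energies are distinct, so

$$z_A=\tfrac5{18}+\tfrac14(g_+^2+g_-^2)=\tfrac13+\tfrac29\cos^2\theta .$$

Only the static lines of $A$ survive in Eq. (9), and they have $\beta=q(g-1)$. No $g$ equals 1, so the weight with $\beta=0$ is again exactly $\zeta$. As $\epsilon/a\to0$, we have $(\zeta,\chi)\to(\frac59,0)$. This completes the proof of Theorem 1. ∎

The slight inequivalence is essential. At $\epsilon=0$ the $I=0$ states do not respond to the field, and for $r=0$ the singlet effect is $11/48$ rather than nearly $5/12$.

Equation (7) also shows that the best design depends on relaxation. Matched radicals are optimal for $r<2k/3$, and two nearly equivalent protons are optimal for $r>2k/3$.

### 2.4 Finite hyperfine couplings

For each radical that is not bare, form the set of all differences between its zero-field energies, including zero. Let $\delta$ be the smallest spacing within either set. No condition is placed on the detuning between the two radicals.

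**Theorem 2.** *For every pair, field and choice of rates,*

$$\frac{\Phi(0)-\Phi(\omega)}{\Phi(0)}\le D+\frac{9\omega^2+12\lambda^2}{\delta^2}.\tag{11}$$

*Proof.* We first bound $\Phi(0)$. Pairs of lines with $|\nu-\nu'|\ge\delta/2$ contribute at most $4\lambda^2/\delta^2$ to each integral in Eq. (3). The remaining pairs match frequencies one to one, and they match zero with zero. The Cauchy–Schwarz inequality then gives

$$4\Phi(0)\le1+3\kappa(\zeta+\chi)+12\lambda^2/\delta^2 .\tag{12}$$

Next, let $z(\omega)$ be the weight of $\mu_0$ at zero frequency in the field $\omega$. Keeping only this line in Eq. (3) gives

$$4\Phi(\omega)\ge1+\kappa\,z_A(\omega)z_B(\omega).\tag{13}$$

The number $z(\omega)$ is the squared norm of the projection of $\sigma_z$ onto the operators that commute with $H$. For any such operator $Q$,

$$1-z(\omega)\le\|\sigma_z-Q\|^2.\tag{14}$$

This is the variational form of the Mazur bound used in Ref. [12]. We claim that

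$$z(\omega)\ge z-8\omega^2/\delta^2 .\tag{15}$$

The claim is trivial for $\omega>\delta/2$, so assume $0<\omega\le\delta/2$.

Each eigenvalue of $H$ lies within $\omega/2$ of a unique eigenvalue $E$ of $H^0$. Let $P'_E$ project onto the corresponding cluster, and put

$$Q=\frac2\omega\sum_E(H-E)P'_E,\qquad T=\sum_EP_EP'_E .$$

Both $Q$ and $\bar\sigma$ have operator norm at most 1.

Let $|m\rangle$ and $|n'\rangle$ be eigenvectors of $H^0$ and $H$, with energies $E_m$ and $E'_n$. Then $(E'_n-E_m)\langle m|n'\rangle=\frac\omega2\langle m|\sigma_z|n'\rangle$. For different clusters the energy difference is at least $3\delta/4$. Hence

$$\|1-T\|^2=\sum_E\|(1-P_E)P'_E\|^2\le\left(\frac{2\omega}{3\delta}\right)^2 .$$

Moreover,

$$TQ=\sum_EP_E\sigma_zP'_E=\bar\sigma T+R,\qquad R=\sum_EP_E\sigma_z(1-P_E)P'_E .$$

The terms of $R$ are mutually orthogonal, so $\|R\|\le\|1-T\|$. The identity $Q-\bar\sigma=(1-T)Q+R-\bar\sigma(1-T)$ now yields $\|Q-\bar\sigma\|\le2\omega/\delta$.

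Write $\sigma_z-\bar\sigma=[H^0,Y]$, where $Y=\sum_{E\ne E'}P_E\sigma_zP_{E'}/(E-E')$ and $\|Y\|\le1/\delta$. Since $[H,Q]=0$,

$$\langle\sigma_z-\bar\sigma,Q\rangle=-\omega\langle Y,[S_z,Q]\rangle=-\omega\langle Y,[S_z,Q-\bar\sigma]\rangle .$$

In the last step, $\langle Y,[S_z,\bar\sigma]\rangle$ vanishes because a rotation of all spins by $\pi$ about $x$ reverses each of the three operators. Using $\|[S_z,X]\|\le\|X\|$, the right side is at most $2\omega^2/\delta^2$ in magnitude. Since $\sigma_z-\bar\sigma$ is orthogonal to $\bar\sigma$,

$$\|\sigma_z-Q\|^2=1-z+\|Q-\bar\sigma\|^2-2\langle\sigma_z-\bar\sigma,Q\rangle\le1-z+8\omega^2/\delta^2 .$$

Together with Eq. (14), this proves Eq. (15).

A bare radical has $z(\omega)=1$, and any other radical has $z\le\frac59$. Equations (13) and (15) therefore give

$$4\Phi(\omega)\ge1+\kappa\zeta-9\omega^2/\delta^2 .$$

The corner calculation in Section 2.3 showed that $1+\kappa\zeta\ge(1-D)\,[1+3\kappa(\zeta+\chi)]$. Combining these two inequalities with Eq. (12), and dividing by $4\Phi(0)\ge1$, proves Eq. (11). ∎

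For $\delta/\gamma_e=1$ mT, $B=50\ \mu$T and $\lambda=10^6\ \mathrm s^{-1}$, the correction in Eq. (11) is about 0.023.

### 2.5 Comparison with high fields

The argument of Ref. [1] for shielding experiments rests on a zero-field peak that rises above the high-field plateau. Let $\Phi(\infty)$ denote the plateau at fixed couplings.

**Theorem 3.** *Every pair satisfies*

$$\Phi(0)-\Phi(\infty)\le\frac\kappa2\,\eta_A\eta_B+\frac{3\lambda^2}{\delta^2}.\tag{16}$$

*In the strong-coupling limit, the supremum of the left side is $\kappa/6$.*

*Proof.* The symmetry of $\mu$ gives $c\le(1-z)^2/2$. Consequently

$$3(\zeta+\chi)-1\le\tfrac12(3z_A-1)(3z_B-1).$$

If at least one of $z_A$ and $z_B$ exceeds $\frac13$, Lemma 1 bounds the right side by $2\eta_A\eta_B$. If neither does, then $\zeta\le\frac19$, and Eq. (6) gives $\zeta+\chi\le\frac13$. In all cases, Eq. (12) implies

$$4\Phi(0)\le1+\kappa+2\kappa\,\eta_A\eta_B+12\lambda^2/\delta^2 .\tag{17}$$

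Choosing $Q=2H/\omega$ in Eq. (14) shows that $z(\omega)\to1$ at high field. Equation (13) then gives $4\Phi(\infty)\ge1+\kappa$, which proves Eq. (16). Lemma 1 gives $\eta_A\eta_B\le\frac13$.

For sharpness, take the two nearly equivalent protons of Section 2.3. Their transverse lines at high field are detuned from the bare partner by $\pm a$ and $\pm\epsilon$. In the strong-coupling limit, $4\Phi(\infty)$ therefore equals $1+\kappa$. Meanwhile $4\Phi(0)\to1+\frac53\kappa$ as $\epsilon/a\to0$. ∎

For $N$ spin-½ nuclei, total spin $I$ occurs $\frac{2I+1}{N+1}\binom{N+1}{N/2-I}$ times. This gives

$$\eta=\frac{2^{-N}}{N+1}\sum_{0\le j\le N/2}\binom{N+1}{j}\le\frac1{N+1}.$$

In the strong-coupling limit, the peak thus exceeds the plateau by at most $\kappa/[2(N_A+1)(N_B+1)]$. A pronounced excess requires few nuclei.

For spin-½ nuclei we also obtain a bound that holds at every field strength. Taking $Q=2F_z/(N+1)$ in Eq. (14) gives $z(\omega)\ge1/(N+1)\ge\eta$. Equations (13) and (17) then imply

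$$\frac{\Phi(0)-\Phi(\omega)}{\Phi(0)}\le\frac12+\frac{6\lambda^2}{\delta^2}\qquad\text{for all }\omega.\tag{18}$$

When $B$ is bare, the spacing $\delta$ can be removed from Eqs. (16)–(18). Between zero-field states with different $F$, the eigenvalues of $\mathbf F^2$ differ by at least 2. Equation (4) then gives $|(\sigma_z)_{mn}|\le2|\nu|\,|K_{mn}|$, where $\nu=E_m-E_n$. Since $u(\nu)\le\lambda^2/\nu^2$,

$$\int u\,d\mu_A\le\|\Pi\sigma_z\|^2+4\lambda^2\|K\|^2 .$$

In those three equations, $\delta^{-2}$ may therefore be replaced by $\|K\|^2=\sum_iI_i(I_i+1)/(3a_i^2)$. This form remains useful for dense spectra.

## 3 Discussion

We have found the largest hypomagnetic field effect that the isotropic radical pair model can produce when its hyperfine structure is resolved. The one-proton pair is not optimal for any of the four yields. Even so, no number or arrangement of nuclei raises the singlet effect above 4/9. These limits do not require the radicals to be identified, which is useful in biology, where their identity is usually unknown.

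The optimal structures differ from the familiar picture. Experiments link the size of the low field effect to the ratio of the effective couplings of the two radicals [17], and a bare partner is commonly regarded as best. For slow relaxation, we find instead that the optimum has equal splittings on the two radicals. Their hyperfine oscillations are then in step at zero field, which raises the singlet yield, and a weak field puts them out of step.

Reaching this optimum is demanding. The splittings must agree to within about $\lambda$, and the coherence time must greatly exceed $n(n+1)/\omega$. For the proton–nitrogen pair at 50 μT, this time scale is about 0.7 μs. The value 4/9 itself is approached only for large nuclear spins.

The scope of the bounds should be kept in mind. The spacing $\delta$ can shrink rapidly as nuclei are added, so Eq. (11) need not be informative for a large radical in the geomagnetic field. The estimates for a bare partner in Section 2.5 avoid this difficulty, but they do not give the constant 4/9. We have not proved that 4/9 holds at all fields and lifetimes. Anisotropy, interactions between the radicals and unequal reaction rates lie outside the model, and strongly asymmetric recombination in particular can change the response substantially [18].

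A change in primary yield above these limits would therefore show that at least one of the stated assumptions fails. A larger change in a downstream biological quantity could also reflect amplification, and the bounds then give the minimum gain that the model requires.

## Data Availability

All results are analytical. No data were generated and no simulations were performed.
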